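# Volume growth from random distance functions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli proved that a Ricci lower bound and uniformly positive $(m+1)$-intermediate curvature force volume growth of order at most $m$ below the Ricci scale. His theorem contains Gromov's codimension-two volume growth conjecture. We give a short proof that works at a single scale, using the distance functions from $m+1$ random points. It needs no heat kernel and no Cheeger–Colding theory. The proof also shows that nonnegative intermediate curvature need only be uniformly positive on a definite fraction of the ball.

## 1. Introduction

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold, $n\ge2$, and $0\le m\le n-2$. We write $|E|$ for the volume of a set $E$.

Given an orthonormal basis $e_1,\dots,e_n$ of $T_xM$, let $K_{ij}$ be the sectional curvature of $e_i\wedge e_j$. The intermediate curvature of Brendle–Hirsch–Johne [BHJ] of the plane $W=\operatorname{span}(e_1,\dots,e_k)$ is
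$$\mathcal C_k(W)=\sum_{a=1}^k\sum_{j=a+1}^nK_{aj}.$$
Thus $\mathcal C_1=\operatorname{Ric}$ and $\mathcal C_{n-1}=\operatorname{Scal}/2$. A lower bound on $\mathcal C_k$ refers to all $k$-planes.

**Theorem 1** (Antonelli [A, Theorem 1.1]; Koirala [K]). *Suppose that $\operatorname{Ric}\ge-\delta^2$ and $\mathcal C_{m+1}\ge\sigma^2$, where $\delta\ge0$ and $\sigma>0$. Then for every $o\in M$ and every $R>0$ with $\delta R\le1$,*
$$|B_R(o)|\le C(n)\,\sigma^{-(n-m)}R^m .$$

This is the main theorem of [A], with its constant $\nu(n,m)$ equal to $1$. The case $m=n-2$, $\delta=0$ answers a question of Gromov [Gr].

### Previous proofs

Gromov's question was settled for $n=3$ by Munteanu–Wang [MW]. Four proofs in all dimensions appeared in August 2026.

- Antonelli [A] inducts on the number of almost splitting directions. He uses Cheeger–Colding theory, Gromov–Hausdorff compactness, and part of the Kapovitch–Wilking rescaling argument.
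- Ge [Ge], for Gromov's case, and Koirala [K], in general, study the Fisher metric and Nash entropy of the heat kernel across scales. They use the Li–Yau estimates, reverse Poincaré and reverse logarithmic Sobolev inequalities, derivative bounds for the heat kernel, and parabolic comparison. Koirala's is the shortest earlier proof of Theorem 1 that I know.
- Kong–Zhu [KZ], for Gromov's case, combine the Gigli–Mantegazza heat-kernel metric, Li–Yau bounds, harmonic almost splitting maps, and averaging over the geodesic flow.

Qin [Q] later extended Ge's method to scalar curvature bounds that decay, or that fail on a set of finite volume.

### What is new

The main contribution is the proof. It uses none of the tools just listed, and its constants are explicit. Beyond basic Riemannian and Sobolev calculus, it relies on three textbook facts, stated in Section 2.

Here is the outline. Scale so that $R=1$, and let $V=|B_1(o)|$. For a map $u:M\to\mathbb R^{m+1}$, let $s(\nabla u)$ be the least singular value of its differential, and put $L=1-\Delta$.

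1. Integration by parts bounds $\sigma\, s(\nabla u)$ in $L^2$ by $\|Lu\|_{L^2}$.
2. A truncation turns this into a weak $L^1$ bound, valid when $Lu$ is only a finite measure. By Laplacian comparison, it applies to squared distance functions. For these it gives $s\lesssim1/\sigma$ on most of the ball.
3. For the squared distances from $m+1$ random points, Bishop's inequality gives $s\gtrsim V^{1/(n-m)}$ with probability at least $1/2$.

Hence $V^{1/(n-m)}\lesssim1/\sigma$, which is the theorem.

The same argument, with no additional step, proves a stronger statement that to my knowledge is new.

**Theorem 2.** *Suppose that $\operatorname{Ric}\ge-\delta^2$ and $\mathcal C_{m+1}\ge0$ on $M$, where $\delta\ge 0$. Let $R>0$ satisfy $\delta R\le1$, and let $\sigma,\theta>0$. Suppose that $\mathcal C_{m+1}\ge\sigma^2$ on a measurable set $E\subset B_R(o)$ with $|E|\ge\theta|B_R(o)|$. Then*
$$|B_R(o)|\le C(n)\,(\theta\sigma)^{-(n-m)}R^m .$$

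Theorem 1 is the case $E=B_R(o)$, $\theta=1$.

### Sources of the ideas

Step 1 is a homogeneous form of the "Hodge obstruction" of [A, Proposition 3.1], and it uses the same decomposition of $\mathcal C_k$. Related computations appear in [Ge, K, KZ]. In place of the Weitzenböck formula on forms I use a classical identity for symmetric tensors; compare [BE].

Step 2 is a penalized obstacle problem, estimated in the manner of Brezis–Strauss [BS]. Obstacle problems were used to regularize Kantorovich potentials by Gigli–Mosconi [GM], and to replace the Calderón–Zygmund decomposition by Ouyang–Spector–Stockdale [OSS].

In Step 3, bounding a least singular value through the distance from one vector to the span of the others is standard for random matrices [RV]. The picture that volume is small because long minimizing geodesics point close to a subspace appears in [KZ].

No result from these papers is assumed below.

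## 2. Setup

Replacing $g$ by $R^{-2}g$ replaces $\delta$, $\sigma$ and $|B_R(o)|$ by $\delta R$, $\sigma R$ and $R^{-n}|B_R(o)|$. So it suffices to prove Theorem 2 for $R=1$. Put
$$k=m+1,\qquad B=B_1(o),\qquad V=|B|,\qquad L=1-\Delta .$$
In Sections 2 and 3 we assume that
$$\operatorname{Ric}\ge-1\ \text{ and }\ \mathcal C_k\ge0\ \text{ on }M,\qquad \mathcal C_k\ge\sigma^2\ \text{ on }E\subset B,\qquad |E|\ge\theta V.$$

Integrals are over $M$ unless indicated otherwise, and tensor norms are Hilbert–Schmidt norms. The Sobolev space $H^1=H^1(M)$ has inner product
$$\langle f,\phi\rangle_{H^1}=\int \big(f\phi+\langle\nabla f,\nabla\phi\rangle\big).$$
Since $M$ is complete, $C_c^\infty(M)$ is dense in $H^1$.

For a $k$-tuple $v=(v_1,\dots,v_k)$ of vectors in a Euclidean space, put $|v|^2=\sum_a|v_a|^2$. Its least singular value is
$$s(v)=\min\Big\{\Big|\sum_ac_av_a\Big| : c\in\mathbb R^k,\ |c|=1\Big\}.$$
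By Cauchy–Schwarz,
$$|s(v)-s(v')|\le|v-v'|. \tag{1}$$
For $u:M\to\mathbb R^k$ we write $\nabla u=(\nabla u_1,\dots,\nabla u_k)$.

We use the following standard facts.

**Bishop's inequality** (see [P]). In polar coordinates about any point, write the volume element as $J(r,\xi)\,dr\,d\xi$. Before the cut point,
$$\partial_r\log J\le(n-1)\kappa\coth(\kappa r),\qquad \kappa=(n-1)^{-1/2}.$$
Since $t\coth t\le1+t^2/3$, the function $r^{1-n}e^{-r^2/6}J$ is nonincreasing in $r$. It tends to $1$ as $r\to0$. Consequently
$$J\le2r^{n-1}\quad\text{and}\quad\partial_r(rJ)\le(n+2)J\quad\text{for }r\le2,\qquad\qquad |B_3(o)|\le4\cdot3^nV. \tag{2}$$

**Bochner's formula** (see [P]). For $u\in C_c^\infty(M)$,
$$\int\big(|\nabla^2u|^2+\operatorname{Ric}(\nabla u,\nabla u)\big)=\int(\Delta u)^2 .$$

**Essential self-adjointness of $\Delta$** [S]. If $u\in H^1$ and $Lu\in L^2$, then there are $u_j\in C_c^\infty(M)$ with $u_j\to u$ in $H^1$ and $Lu_j\to Lu$ in $L^2$.

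## 3. The proof

### Step 1. An $L^2$ inequality

**Lemma 1.** *If $u\in H^1(M;\mathbb R^k)$ and $Lu\in L^2$, then*
$$2\sigma^2\int_Es(\nabla u)^2\le(n+1)^2\int|Lu|^2 .$$

*Proof.* Let $T$ be a smooth compactly supported field of symmetric endomorphisms of $TM$. Integrating each term by parts, with summation over repeated indices, gives
$$\int\big(\nabla_iT_{il}\,\nabla_jT_{jl}-\nabla_jT_{il}\,\nabla_iT_{jl}\big)=\int T_{jl}\,(\nabla_i\nabla_j-\nabla_j\nabla_i)T_{il}.$$
The integrand on the left is at most $(n+1)|\nabla T|^2$. At a given point, choose an orthonormal basis with $Te_i=t_ie_i$. By the Ricci identity, the integrand on the right is
$$\sum_{i,j}\big\langle[\operatorname{Rm}(e_i,e_j),T]e_i,Te_j\big\rangle=\sum_{i\ne j}t_j(t_j-t_i)K_{ij}=\sum_{i<j}(t_i-t_j)^2K_{ij}.$$
Hence
$$\int\sum_{i<j}(t_i-t_j)^2K_{ij}\le(n+1)\int|\nabla T|^2. \tag{3}$$
The left integrand of (3) is a quadratic form in $T$ with smooth coefficients. So (3) extends by approximation to compactly supported Lipschitz $T$.

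By essential self-adjointness and (1), we may assume that $u\in C_c^\infty$. Put $s=s(\nabla u)$. Applying (1) in parallel frames along geodesics shows that $s$ is Lipschitz, with $|\nabla s|\le|\nabla^2u|$ almost everywhere. On the open set $\{s>0\}$ the gradients $\nabla u_a$ span a smooth field $W$ of $k$-planes. Let $P$ be the orthogonal projection onto $W$. On all of $M$ put
$$\rho=\sum_a\big(\operatorname{Ric}(\nabla u_a,\nabla u_a)+|\nabla u_a|^2\big)\ge0 .$$

Fix a point where $s>0$. Composing $u$ with a constant orthogonal matrix changes none of $s$, $P$, $\rho$ and $|\nabla^2u|$. By the singular value decomposition, we may therefore assume that at this point
$$\nabla u_a=s_ae_a,\qquad s_a\ge s\qquad(1\le a\le k),$$
where $e_1,\dots,e_n$ is an orthonormal basis. The sum $K(W)=\sum_{a\le k<j}K_{aj}$ depends only on $W$, and the definition of $\mathcal C_k$ gives
$$2\,\mathcal C_k(W)=\sum_{a\le k}\operatorname{Ric}(e_a,e_a)+K(W).$$
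Since $\operatorname{Ric}\ge-1$, we have $s^2\operatorname{Ric}(e_a,e_a)\le s_a^2(\operatorname{Ric}(e_a,e_a)+1)$. Therefore
$$2s^2\,\mathcal C_k(W)\le\rho+s^2K(W). \tag{4}$$

Differentiating $P\nabla u_a=\nabla u_a$ gives
$$s_a(\nabla_XP)e_a=(1-P)\nabla_X\nabla u_a .$$
Differentiating $P^2=P$ shows that the symmetric endomorphism $\nabla_XP$ maps $W$ into $W^\perp$ and $W^\perp$ into $W$. Thus $|\nabla_XP|^2=2\sum_{a\le k}|(\nabla_XP)e_a|^2$, and so
$$s^2|\nabla P|^2\le2|\nabla^2u|^2 .$$

For $\varepsilon>0$ take $T=(s-\varepsilon)_+P$, extended by zero. It is Lipschitz with compact support. Since $|P|^2=k$ is constant,
$$|\nabla T|^2\le k|\nabla s|^2+2|\nabla^2u|^2\le(n+1)|\nabla^2u|^2 .$$
Apply (3) and let $\varepsilon\to0$. The curvature is bounded on the support of $u$, so we obtain
$$\int_{\{s>0\}}s^2K(W)\le(n+1)^2\int|\nabla^2u|^2 .$$
Now integrate (4) over $\{s>0\}$, and use the bounds on $\mathcal C_k$ and Bochner's formula:
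$$2\sigma^2\int_Es^2\le(n+1)^2\int\big(\rho+|\nabla^2u|^2\big)=(n+1)^2\int\big(|\nabla u|^2+|\Delta u|^2\big)\le(n+1)^2\int|Lu|^2 .\qquad\square$$

### Step 2. A weak $L^1$ inequality

The Laplacian of a squared distance function need not lie in $L^2$, because it can concentrate on the cut locus. The next lemma asks only that $Lf$ have bounded total mass.

**Lemma 2.** *Let $f\in H^1(M;\mathbb R^k)$. Suppose that $\langle f_a,\phi\rangle_{H^1}\le A$ for every $a$ and every $\phi\in H^1$ with $|\phi|\le1$. Then for every $\tau>0$,*
$$\big|E\cap\{s(\nabla f)>\tau\}\big|\le\frac{(n+1)^3A}{\sigma\tau}.$$

*Proof.* Put $\lambda=\sigma\tau$ and fix $\varepsilon>0$. Define
$$\beta(t)=\max\{-1,\min\{1,t/\varepsilon\}\},\qquad \Phi(t)=\int_0^t\beta .$$
Then $\Phi$ is convex and $0\le\Phi(t)\le t^2/(2\varepsilon)$. The functional
$$w\longmapsto\tfrac12\|f_a-w\|_{H^1}^2+\lambda\int\Phi(w)$$
is convex, coercive and $C^1$ on $H^1$, so it has a minimizer $w_a$. Put $u_a=f_a-w_a$. The Euler–Lagrange equation is
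$$\langle u_a,\phi\rangle_{H^1}=\lambda\int\beta(w_a)\,\phi\qquad\text{for all }\phi\in H^1 .$$
In particular, $Lu_a=\lambda\beta(w_a)\in L^2$.

Test this equation with $\phi=\beta(w_a)$, which lies in $H^1$ and satisfies $|\phi|\le1$. This gives
$$\lambda\int\beta(w_a)^2+\int w_a\beta(w_a)+\frac1\varepsilon\int_{\{|w_a|<\varepsilon\}}|\nabla w_a|^2=\langle f_a,\beta(w_a)\rangle_{H^1}\le A .$$
All three terms on the left are nonnegative, and $\beta(w_a)^2=1$ where $|w_a|\ge\varepsilon$. Put $Z=\bigcup_a\{|w_a|\ge\varepsilon\}$. Summing over $a$, we get
$$\int|Lu|^2\le k\lambda A,\qquad |Z|\le\frac{kA}\lambda,\qquad \int_{M\setminus Z}|\nabla w|^2\le k\varepsilon A .$$

By (1), $s(\nabla f)^2\le2s(\nabla u)^2+2|\nabla w|^2$. Chebyshev's inequality on $E\setminus Z$ and Lemma 1 now give
$$
\begin{aligned}
\big|E\cap\{s(\nabla f)>\tau\}\big|
&\le|Z|+\frac2{\tau^2}\int_Es(\nabla u)^2+\frac2{\tau^2}\int_{M\setminus Z}|\nabla w|^2\\
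&\le\frac{kA}{\lambda}+\frac{(n+1)^2k\lambda A}{\sigma^2\tau^2}+\frac{2k\varepsilon A}{\tau^2}.
\end{aligned}
$$
Let $\varepsilon\to0$, and use $\lambda=\sigma\tau$ and $k\le n-1$. $\square$

We shall apply Lemma 2 to the compactly supported Lipschitz functions
$$f_p=\tfrac12\big(4-d(p,\cdot)^2\big)_+,\qquad p\in B .$$

**Lemma 3.** *If $p\in B$, $\phi\in H^1$ and $|\phi|\le1$, then $\langle f_p,\phi\rangle_{H^1}\le8(n+3)3^n\,V$.*

*Proof.* We may assume that $\phi$ is Lipschitz. Indeed, if smooth functions converge to $\phi$ in $H^1$, then their truncations at $\pm1$ converge to $\phi$ weakly in $H^1$.

Use polar coordinates about $p$. Let $\ell(\xi)$ be the smaller of $2$ and the cut distance in the direction $\xi$. For $r<\ell(\xi)$ we have $\nabla f_p=-r\partial_r$. Since $1+\phi\ge0$, integration by parts in $r$ produces a nonpositive boundary term. With (2), this gives
$$
\begin{aligned}
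\int\langle\nabla f_p,\nabla\phi\rangle
&=-\int_{S^{n-1}}\int_0^{\ell(\xi)}\partial_r(1+\phi)\,rJ\,dr\,d\xi\\
&\le\int_{S^{n-1}}\int_0^{\ell(\xi)}(1+\phi)\,\partial_r(rJ)\,dr\,d\xi\;\le\;2(n+2)\,|B_2(p)| .
\end{aligned}
$$
Also $\int f_p\phi\le2|B_2(p)|$. Finally, $|B_2(p)|\le|B_3(o)|\le4\cdot3^nV$ by (2). $\square$

### Step 3. Random points

Choose $p_1,\dots,p_k\in B$ independently and uniformly with respect to volume, and put
$$f=(f_{p_1},\dots,f_{p_k}).$$

**Lemma 4.** *Let $C_0=2n(4n)^n$. For every $x\in B$ and $\tau>0$,*
$$\mathbb P\big(s(\nabla f(x))\le\tau\big)\le \frac{C_0\,\tau^{n-m}}{V} .$$

*Proof.* Almost surely no $p_a$ lies in the cut locus of $x$. Since $d(x,p_a)<2$, the function $f_{p_a}$ is then smooth near $x$, and
$$v_a:=\nabla f_{p_a}(x)=\exp_x^{-1}(p_a)$$
is the initial velocity of the minimizing geodesic $[0,1]\to M$ from $x$ to $p_a$. The $v_a$ are independent random vectors in $T_xM$ of length less than $2$. By the bound $J\le2r^{n-1}$ in (2), each has density at most $2/V$ with respect to Lebesgue measure.

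Let $H\subset T_xM$ be a subspace of dimension at most $m$. In suitable orthonormal coordinates, the vectors of length less than $2$ within distance $t$ of $H$ lie in the box $[-2,2]^m\times[-t,t]^{n-m}$. Hence
$$\mathbb P\big(\operatorname{dist}(v_a,H)\le t\big)\le \frac{2\cdot4^m(2t)^{n-m}}{V}. \tag{5}$$

Suppose that $s(v)\le\tau$, so that $|\sum_a c_av_a|\le\tau$ for a unit vector $c$. Some index $a$ has $|c_a|\ge k^{-1/2}$. Then $v_a$ lies within $\sqrt k\,\tau$ of the span of the other $m$ vectors. For each $a$, condition on those other vectors and apply (5). Summing over $a$ gives
$$\mathbb P\big(s(v)\le\tau\big)\le\frac{2k\cdot4^m(2\sqrt k\,\tau)^{n-m}}{V}\le\frac{C_0\,\tau^{n-m}}V .\qquad\square$$

### Proof of Theorems 1 and 2

Define $\tau>0$ by
$$V=2C_0\,\tau^{n-m}.$$
By Lemma 4, each $x\in E$ satisfies $s(\nabla f(x))>\tau$ with probability at least $1/2$. This condition is jointly measurable in $(x,p_1,\dots,p_k)$, because $d^2$ is smooth on the open set of pairs that are not cut points of each other. By Fubini's theorem, there is a choice of $p_1,\dots,p_k$ for which it holds on at least half of $E$.

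For this choice, Lemmas 2 and 3 give
$$\frac{\theta V}2\le\big|E\cap\{s(\nabla f)>\tau\}\big|\le\frac{8(n+3)(n+1)^3\,3^n\,V}{\sigma\tau}.$$
Thus $\tau\le C_1/(\theta\sigma)$, where $C_1=16(n+3)(n+1)^3\,3^n$. Therefore
$$V=2C_0\,\tau^{n-m}\le2C_0C_1^n\,(\theta\sigma)^{-(n-m)}.$$
This proves Theorem 2, and hence Theorem 1, with $C(n)=2C_0C_1^n$. $\blacksquare$

## 4. Consequences

In this section $C$ denotes a constant depending only on $n$.

**Large radii.** Assume the curvature bounds of Theorem 1, and let $\delta R>1$. Bishop–Gromov comparison gives $|B_R(o)|\le Ce^{\sqrt{n-1}\,\delta R}|B_{1/\delta}(o)|$. Applying Theorem 1 at radius $1/\delta<R$ recovers Koirala's estimate for all radii [K]:
$$|B_R(o)|\le C\sigma^{-(n-m)}R^m\,e^{\sqrt{n-1}\,\delta R}.$$

**Decay and exceptional sets.** Suppose that $\operatorname{Ric}\ge0$ and $\mathcal C_{m+1}\ge0$ on $M$. Suppose also that $\mathcal C_{m+1}\ge c\,(1+d(o,\cdot))^{-\alpha}$ outside a set $F$ of finite volume, where $c>0$ and $\alpha\ge0$. Either $|B_R(o)|\le2|F|$, or Theorem 2 applies with $E=B_R(o)\setminus F$ and $\theta=1/2$. Hence
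$$|B_R(o)|\le\max\Big\{2|F|,\ C\big(c^{-1}(1+R)^\alpha\big)^{(n-m)/2}R^m\Big\}.$$
For $m=n-2$ this gives the growth rates of Qin [Q], and it extends them to all intermediate curvatures.

**An integral bound.** Yau asked whether $R^{2-n}\int_{B_R(o)}\operatorname{Scal}$ stays bounded as $R\to\infty$ when $\operatorname{Ric}\ge0$. This is false for $n\ge3$ [HZ], so the following statement fails at $q=1$ in those dimensions.

**Corollary 3.** *If $\operatorname{Ric}\ge0$ and $0<q<1/2$, then every ball $B=B_R(o)$ satisfies*
$$|B|\,\Big(\frac1{|B|}\int_B\operatorname{Scal}^q\Big)^{1/q}\le C\,(1-2q)^{-1/q}R^{n-2}.$$

*Proof.* Let $\theta(t)$ be the fraction of $B$ on which $\operatorname{Scal}\ge t$. Theorem 2, with $m=n-2$ and $\sigma^2=t/2$, gives $\theta(t)\le\min\{1,(t_0/t)^{1/2}\}$, where $t_0=CR^{n-2}/|B|$. Therefore
$$\frac1{|B|}\int_B\operatorname{Scal}^q=q\int_0^\infty t^{q-1}\theta(t)\,dt\le\frac{t_0^q}{1-2q}.\qquad\square$$

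I do not claim that the constants, the power of $\theta$ in Theorem 2, or the range of $q$ are optimal.
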